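\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Where a strained chain breaks: inertia and longer chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
We study a chain of Brownian particles, pulled at speed $\ve$ in noise of intensity $\si$, whose bond potential has an inflection point. For two bonds we treat the full nonlinear equation with inertia introduced by Allman, Betz and Hairer. The pulled bond breaks with probability $\Phi((4\pi)^{1/4}\ve^{3/4}/\si)+O(\ve^{1/20})$, uniformly in the mass and the noise, where $\Phi$ is the normal distribution function. For overdamped chains of three or more bonds we show that the threshold is again $\ve=\si^{4/3}$, and we determine the law of the break position for slower, subexponential pulling. This law does not depend on the potential and is not uniform.
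}

\vspace{1mm}
\noindent
{\footnotesize {\it Keywords:} Chain rupture; Dynamic bifurcation; Langevin equation; Metastability.}

\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60H10, 60J70, 82C31.}
\end{quote}

\section{Introduction}

When a chain of identical bonds is stretched slowly, the place of rupture is decided by two small effects. Friction makes the bond at the moving end slightly longer than the others, while thermal noise perturbs all of them. Brownian particles coupled by a pair potential $U$ are a standard model for the rupture of polymers \cite{Lee09,SDG06}. We write $\ve$ for the speed of pulling and $\si$ for the noise intensity, and ask which bond fails when both are small.

Much is known if $U$ is strictly convex up to a prescribed breaking length. For two bonds, Allman and Betz \cite{AB09} located the threshold between fast and slow pulling near $\ve=\si$. Aurzada, Betz and Lifshits treated any number of bonds, for quadratic $U$ in \cite{ABL1} and, in an intermediate range of speeds, for convex $U$ in \cite{ABL2}. Under slow pulling an end bond breaks half as often as an inner one, as Lee \cite{Lee09} had predicted.

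A realistic potential is not convex, and the chain loses stability at its inflection point. Allman, Betz and Hairer \cite{ABH} reduced the case of two bonds to a slow passage through a biased pitchfork bifurcation. Building on the work of Berglund and Gentz \cite{BG02}, they proved for the overdamped equation that the pulled bond breaks if $\ve\gg\si^{4/3}|\ln\si|^{2/3}$, and that the two bonds are equally likely to break if
\[
\si^2|\ln\si|^3\lesssim\ve\ll\si^{4/3}|\ln\si|^{-13/6}\;.
\]
They obtained similar statements on bounded time intervals for a mass $\ve^\beta$ with $\beta>2$. Larger masses were treated only after the nonlinearity had been dropped. The extension to longer chains is posed as an open problem in \cite{ABL1,ABL2}, where it is also pointed out that a bond may cross the inflection point and then recover.

We prove two theorems. The first settles the full equation of \cite{ABH}. It gives the asymptotic probability of each outcome for every mass, with no relation imposed between $\ve$ and $\si$. In particular it closes the logarithmic gap. The answer is an error function, of the kind derived heuristically for overdamped bifurcations by Kondepudi and Nelson \cite{KN85}. The second theorem concerns overdamped chains of three or more bonds. Here we keep the potential $U$ itself and follow the chain until a bond has left the range of $U$. Under slow pulling the chain breaks by crossing one of several saddles of equal height. The probabilities are proportional to the unstable eigenvalues of these saddles, as the theory of Langer \cite{Lan69} suggests; that theory was applied to chains in \cite{SDG06}.

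Several of our tools are borrowed. The Gaussian variable that governs the linear model appears in \cite{ABH}. Lyapunov functions mixing position and velocity are classical, see \cite{MSH02}. For longer chains we use $L^2$ estimates from simulated annealing \cite{HKS89}, the test functions of \cite{BEGK04}, and the idea of pairing such functions with a bound on the Dirichlet form, as in \cite{ET16}.

Section \ref{sec:model} contains the models and the results. Theorem \ref{thm:two} is proved in Sections \ref{sec:linear} and \ref{sec:full}, and Theorem \ref{thm:long} in Section \ref{sec:long}. We use the following notation:
\begin{itemize}
\item $c,C$ are positive constants that may change from line to line. They never depend on $\ve$, $\si$, the mass or the starting time.
\item $x\asymp y$ means $cy\le x\le Cy$, and $x\ll y$ means $x/y\to0$.
\item $\Phi$ is the standard normal distribution function.
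\end{itemize}

\section{The model and main results}\label{sec:model}

Let $U$ be smooth on $\mathbb R$, and let $0<a<c_0<b$. We assume that $U'\le0$ on $(-\infty,a]$, that $U'=0$ at $a$ and on $[b,\infty)$, and that
\[
U''>0\ \text{ on }[a,c_0)\;,\qquad U''<0\ \text{ on }(c_0,b)\;,\qquad U'''(c_0)<0\;.
\]
A chain of $N$ bonds has particles $q_0,\dots,q_N$ and bond lengths $\ell_i=q_i-q_{i-1}$. It starts from $q_i=ia$, its ends are $q_0=0$ and $q_N=Na+\ve s$, and in the overdamped case
\begin{equation}\label{eq:chain}
\dd q_i=\big(U'(\ell_{i+1})-U'(\ell_i)\big)\,\dd s+\si\,\dd W_i\;,\qquad 0<i<N\;,
\end{equation}
with independent Brownian motions $W_i$.

For $N=2$, the authors of \cite{ABH} give the middle particle a mass and expand around the moment at which the mean bond length is $c_0$. This leads to their main equation
\begin{equation}\label{eq:main}
\dd q_t=p_t\,\dd t\;,\qquad m\,\dd p_t=-p_t\,\dd t+\frac1\ve(tq_t-q_t^3+\ve)\,\dd t+\frac{\si}{\sqrt\ve}\,\dd W_t\;,
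\end{equation}
with $m=\ve^\beta$. Positive $q$ means that the pulled bond is the longer one. We allow any $m\ge0$, where $m=0$ stands for the overdamped equation, and write $\bbP^{t_0}$ for the law of the solution started from $q=p=0$ at time $t_0<0$.

\begin{theorem}\label{thm:two}
There is a constant $C$ such that the following holds for all $m\ge0$, $0<\si\le1$ and $0<\ve\le1/2$.
\begin{enumerate}
\item For every $t_0<0$, the limit $\chi=\lim_{t\to\infty}q_t/\sqrt t$ exists and equals $\pm1$ almost surely.
\item We have
\[
\limsup_{t_0\to-\infty}\Big|\bbP^{t_0}\{\chi=1\}-\Phi\Big((4\pi)^{1/4}\frac{\ve^{3/4}}{\si}\Big)\Big|\le C\ve^{1/20}\;.
\]
\item If $L_*=\ln((2+m)/\ve)$ and $t_1=C(\sqrt{\ve L_*}+(m+\si)L_*)$, then
\[
\liminf_{t_0\to-\infty}\bbP^{t_0}\Big\{\inf_{t\ge t_1}\frac{\chi q_t}{\sqrt t}\ge\frac12\Big\}\ge1-C\ve^{1/20}\;.
\]
\end{enumerate}
\end{theorem}

Thus, whatever the mass, the probability that the pulled bond breaks tends to $1$ exactly when $\ve\gg\si^{4/3}$, and to $1/2$ exactly when $\ve\ll\si^{4/3}$. In the parameter ranges of \cite[Theorems 2.2 and 2.3]{ABH} we have $t_1\le C\sqrt{\ve|\ln\si|}$, so both of those results are special cases. We have not optimised the exponent $1/20$.

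We now return to \eqref{eq:chain}, with $N\ge3$. Let $P_i$ be the probability that bond $i$ reaches the length $b$ before all the others. Let $\sM$ be the Laplacian of the path $\{1,\dots,N\}$, that is, $(\sM x)_i=\sum_{j:|i-j|=1}(x_i-x_j)$. By the spectral theorem, $\lambda[(\lambda+\sM)^{-1}]_{ii}$ increases strictly from $1/N$ to $1$ as $\lambda$ runs through $(0,\infty)$. We can therefore define $\lambda_i>0$ by
\begin{equation}\label{eq:lambda}
\lambda_i\big[(\lambda_i+\sM)^{-1}\big]_{ii}=\tfrac12\;.
\end{equation}

\begin{theorem}\label{thm:long}
Let $N\ge3$, and let $\si\to0$ and $\ve=\ve(\si)\to0$.
\begin{enumerate}
\item (Fast pulling) If $\ve\gg\si^{4/3}$, then $P_N\to1$.
\item (Critical pulling) If $\ve\asymp\si^{4/3}$, then $\liminf P_i>0$ for every $i$.
\item (Slow pulling) If $\ve\ll\si^{4/3}$ and $\si^2|\ln\ve|\to0$, then
\[
P_i\to\frac{\lambda_i}{\lambda_1+\dots+\lambda_N}\;,\qquad 1\le i\le N\;.
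\]
\end{enumerate}
\end{theorem}

For $N=3$ one finds $(\lambda_1,\lambda_2,\lambda_3)=(\sqrt2-1,1,\sqrt2-1)$, so that the middle bond breaks in about $55\%$ of the cases. As $N\to\infty$, $\lambda_1\to1/2$, while $\lambda_i\to4/3$ far from the ends. The ratio $1/2$ of the convex case is thus replaced by $3/8$.

Some questions remain open. For $N\ge3$ we do not identify the limit in the critical window, and we treat neither inertia nor exponentially slow pulling. For $N=2$ our result, like those of \cite{ABH}, concerns the reduced equation \eqref{eq:main}.

\section{The linear model}\label{sec:linear}

We shall measure time in several units. For $\tau>0$, the process $x_s=\tau^{-1/2}q_{\tau s}$ starts at $s_0=t_0/\tau$ and solves
\begin{equation}\label{eq:x}
\dd x=v\,\dd s\;,\qquad \mu\,\dd v=-(\gamma v+G'(x))\,\dd s+\nu\,\dd B\;.
\end{equation}
Here $B$ is a Brownian motion, $G(x)=G(s,x)=-sx^2/2+x^4/4-hx$, $G'=\partial_xG$, and
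\[
\mu=\frac{m\ve}{\tau^3}\;,\qquad\gamma=\frac{\ve}{\tau^2}\;,\qquad h=\frac{\ve}{\tau^{3/2}}\;,\qquad\nu=\frac{\si\sqrt\ve}{\tau^2}\;.
\]
We put
\[
A=\nu^2/\gamma+h^2=\si^2/\tau^2+h^2\;,\qquad w=\mu v+\gamma x\;,
\]
so that $\dd w=-G'(x)\,\dd s+\nu\,\dd B$. If $\mu=0$, all terms containing $v$ are to be omitted, and the inequalities below remain valid. Solutions do not explode, by It\^o's formula for the energy $\mu v^2/2+G$.

In this section we use the natural unit
\[
\tau_0=\max\{\ve^{1/2},(m\ve)^{1/3}\}\;,
\]
in which $\max\{\mu,\gamma\}=1$. Define
\[
\phi(s)=\frac1{2\pi}\int_{\mathbb R}\exp\big(iks+i\mu k^3/3-\gamma k^2/2\big)\,\dd k\;.
\]

\begin{lemma}\label{lem:phi}
The function $\phi$ is a real Schwartz function with $|\phi|\le1$ and
\[
\mu\phi''-\gamma\phi'=s\phi\;,\qquad\int\phi=1\;,\qquad\int\phi^2=(4\pi\gamma)^{-1/2}\;.
\]
For $s>0$ we have $\phi>0$ and $-\phi'/\phi\ge s/(\gamma+\sqrt{\mu s})$.
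\end{lemma}

\begin{proof}
The three identities follow from integration by parts, Fourier inversion and Plancherel's theorem. The bound $|\phi|\le1$ is clear if $\gamma=1$. If $\mu=1$, then $\phi$ is the convolution of the Airy function with a Gaussian density, and $|\mathrm{Ai}|\le1$.

The last assertion is obvious for $\mu=0$. For $\mu>0$, a shift of the contour shows that $\phi$ is a positive multiple of $e^{\gamma s/2\mu}\mathrm{Ai}(\mu^{-1/3}(s+\gamma^2/4\mu))$, so $\phi>0$ on $[0,\infty)$. By the differential equation, $\phi$ has no local maximum in $(0,\infty)$. Hence $\xi=-\phi'/\phi\ge0$ there, and $\mu\xi'=\mu\xi^2+\gamma\xi-s$. If $\xi<s/(\gamma+\sqrt{\mu s})$ at some point, the right-hand side is negative there and decreases from then on. Then $\xi$ would become negative, which is impossible.
\end{proof}

By It\^o's formula and the equation for $\phi$,
\begin{equation}\label{eq:M}
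M_s:=\phi w-\mu\phi'x=\int_{s_0}^s\phi\,\big((h-x^3)\,\dd s'+\nu\,\dd B\big)\;.
\end{equation}
Without the cubic term, $M_s$ would converge to $Z=\int_{s_0}^\infty\phi\,(h\,\dd s+\nu\,\dd B)$. As $s_0\to-\infty$, the law of $Z$ tends to the Gaussian law with mean $h$ and variance $\nu^2(4\pi\gamma)^{-1/2}$. Since $h\gamma^{1/4}/\nu=\ve^{3/4}/\si$,
\begin{equation}\label{eq:Z}
\bbP\{Z>0\}\to\Phi\big((4\pi)^{1/4}\ve^{3/4}/\si\big)\;.
\end{equation}
The mass drops out because it affects only the phase of the Fourier transform of $\phi$.

\section{The full solution}\label{sec:full}

We first bound the solution at negative times. We then construct an energy that behaves well for every mass, and use it to show that the particle falls into a well and stays there. When the noise is weak, the well is selected by the sign of $Z$. Otherwise the bias can be removed by a change of measure. The unit $\tau$ is arbitrary until Section \ref{sec:proof}.

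\subsection{Before the bifurcation}

\begin{lemma}\label{lem:mom}
Let $D(s)=\gamma^2/|s|+\mu$. For $s_0\le s\le-1$ and all integers $n\ge1$,
\[
\big\||s|x_s^2+\mu^2v_s^2/D(s)\big\|_{L^n}\le CnA\;.
\]
In particular, for $L\ge1$ this variable exceeds $CAL$ with probability at most $e^{-L}$.
\end{lemma}

\begin{proof}
Let $\Psi=w^2+\mu^2v^2+4\mu(G+h^2)$. Since $|hx|\le x^2/4+h^2$,
\[
c\,(D|s|x^2+\mu^2v^2)\le\Psi\le CD\,(|s|x^2+x^4+\mu v^2+h^2)\;.
\]
As $\partial_sG\le0$, the drift of $\Psi$ is at most
\[
-2\gamma(xG'+\mu v^2)+2\nu^2\le-c\gamma\Psi/D+C\gamma A\;.
\]
Its quadratic variation grows at rate at most $8\gamma A\Psi$. Therefore
\[
\frac{\dd}{\dd s}\bbE\Psi^n\le n\gamma\big(-c\,\bbE\Psi^n/D+CnA\,\bbE\Psi^{n-1}\big)\;,
\]
and $\|\Psi\|_{L^n}$ decreases whenever it exceeds $CnAD$. Now $D$ is increasing and $\Psi\le4AD$ initially, which gives the bound. The last claim is Markov's inequality with $n=\lceil L\rceil$.
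\end{proof}

\begin{lemma}\label{lem:gir}
If $\mu,\gamma,A\le1$ and $s_0\le-4$, then $|\bbP\{x_2>0\}-\bbP\{x_2<0\}|\le Ch/\nu$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth cutoff, with two derivatives bounded by $C$, that vanishes near $s_0$ and on $[-1,2]$ and equals $1$ on $[s_0+1,-2]$. Put $\bar x=h\zeta/|s|$. Then $x-\bar x$ solves \eqref{eq:x} with $h=0$ and with $\nu\,\dd B$ replaced by $\nu\,\dd B+g\,\dd s$, where
\[
g=h(1-\zeta)-\mu\bar x''-\gamma\bar x'-x^3+(x-\bar x)^3\;.
\]
Lemma \ref{lem:mom} gives $\bbE\int_{s_0}^2g^2\le Ch^2$. For adapted $g$, the relative entropy of the law of $B+\nu^{-1}\int g$ with respect to Wiener measure is at most $(2\nu^2)^{-1}\bbE\int g^2$; see \cite{Leh13}. By Pinsker's inequality, the law of $x_2$ is within $Ch/\nu$ in total variation of the corresponding law for $h=0$. The latter is symmetric.
\end{proof}

\subsection{A modified energy}

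Fix $\vartheta\in(0,1/2]$, and put
\[
\lambda=\frac1{\gamma+\sqrt\mu}\;,\qquad r_0=\frac{\gamma}{\gamma^2+\mu}\;.
\]
Near time $1$, these are the rates at which the particle leaves the origin and loses energy. In this subsection and the next we assume that, for a number $L$ and a large constant $C_1=C_1(\vartheta)$,
\begin{equation}\label{eq:H}
L\ge C_1\;,\qquad\lambda\ge C_1L\;,\qquad\gamma\ge e^{-L}\;,\qquad C_1AL^2\le1\;.
\end{equation}
Then $\mu,\gamma\le1$ and $\gamma/2\le r_0\le2\lambda\le2e^L$. We work on $s\ge-1$. If $s_0>-1$, one should read $s_0$ for the initial time $-1$ throughout.

With a large absolute constant $K$, define
\[
j=K(s+2)\;,\qquad\alpha=\frac{\gamma}{\gamma^2+\mu j}\;,\qquad\kappa=1-\alpha\gamma\;,\qquad r=\alpha j\;,
\]
\[
y=x+\alpha\mu v\;,\qquad k=\kappa\mu v^2\;,\qquad\Lambda=G(y)+\frac k2\;,\qquad\caD=\alpha G'(y)^2+\kappa\gamma v^2\;.
\]
The function $r$ is increasing, $r_0\le r\le jr_0$, and $\alpha\mu j=\gamma\kappa$. It follows that
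\begin{equation}\label{eq:basic}
(x-y)^2\le k/j\;,\qquad\caD\ge r\big(G'(y)^2/j+k\big)\;.
\end{equation}
Moreover,
\begin{equation}\label{eq:y}
\dd y=\big((\kappa+\dot\alpha\mu)v-\alpha G'(x)\big)\,\dd s+\alpha\nu\,\dd B\;,\qquad|\dot\alpha|\le\alpha\kappa\;.
\end{equation}
We also record that
\begin{equation}\label{eq:sign}
\Lambda\le-h^2\quad\Longrightarrow\quad|G(y)|\le2(s\vee1)y^2\ \text{ and }\ x\neq0\;.
\end{equation}
Indeed, in this case $h^2\le-G(y)\le(s\vee1)y^2+h^2/2$, and $(x-y)^2\le2|G(y)|/j<y^2$.

\begin{lemma}\label{lem:energy}
While $\Lambda\le1$, we have
\[
\dd\Lambda\le\big(-y^2/2-\caD/2+Ar\big)\,\dd s+\dd N\;,\qquad\dd\langle N\rangle\le A\caD\,\dd s\;,
\]
where $N$ is a continuous local martingale.
\end{lemma}

\begin{proof}
Put $F=\alpha G'(y)+\kappa v$. Since $\alpha\gamma+\kappa=1$, the Cauchy--Schwarz inequality gives $F^2\le\caD/\gamma$. The martingale part of $\Lambda$ is $\nu F\,\dd B$, whence the bound on $\langle N\rangle$. The drift equals
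\[
-\frac{y^2}2-\caD+F\,(G'(y)-G'(x))+\dot\alpha\mu vG'(y)+\frac{\dot\kappa\mu v^2}2+\frac{\nu^2}2\Big(\alpha^2G''(y)+\frac\kappa\mu\Big)\;.
\]
If $\Lambda\le1$, then $y^2\le C_0(s+2)$ and $k\le C_0(s+2)^2$, with $C_0$ independent of $K$. By \eqref{eq:basic}, after increasing $C_0$, we have $|G''|\le C_0j/K$ between $x$ and $y$. Hence $|G'(y)-G'(x)|\le C_0\gamma\kappa|v|/K$, and the third term is at most $C_0\caD/K$. The fourth is at most $\caD/\sqrt K$, because $\alpha\kappa\mu^2/\gamma\le1/K$. The fifth is at most $\caD/K$, because $\dot\kappa\le\alpha\gamma\kappa$ and $\alpha\mu\le1/K$. The last is at most $Ar$, because $\kappa/\mu=r/\gamma$. It remains to take $K$ large.
\end{proof}

\begin{lemma}\label{lem:band}
Let $\theta\ge-1$ be nondecreasing and locally Lipschitz on an interval $I$, and let $u>0$ be continuous. Suppose that
\[
\dot\theta+Ar\le y^2/2+\caD/4\qquad\text{whenever}\quad-\theta-u\le\Lambda\le-\theta\;.
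\]
If $\Lambda\le-\theta-u$ at a stopping time $\varsigma\in I$, then the conditional probability that $\Lambda$ reaches $-\theta$ later in $I$ is at most
\[
e^{-u(\varsigma)/2A}+\int_I(r+\dot\theta/A)\,e^{-u/2A}\,\dd s\;.
\]
\end{lemma}

\begin{proof}
Stop $F=e^{(\Lambda+\theta)/2A}$ when it reaches $1$. By Lemma \ref{lem:energy}, its drift is at most $F\,(\dot\theta+Ar-y^2/2-\caD/4)/2A$. This is nonpositive inside the band, and at most $(r+\dot\theta/A)e^{-u/2A}$ below it. Now apply optional stopping.
\end{proof}

\subsection{Falling into a well}

Constants in this subsection may depend on $\vartheta$, but not on $C_1$. We say that $x$ is \emph{settled from time $s_1$} if it has no zero in $[s_1,\infty)$ and
\[
\big||x_s|/\sqrt s-1\big|\le3\sqrt\vartheta\qquad\text{for all }s\ge C(1+L/r_0)\;.
\]

\begin{lemma}\label{lem:trap}
Let $\max\{CAL,e^{-4L}\}\le\theta_0\le1/60$, with $C$ large. If $\Lambda\le-2\theta_0$ at a stopping time $\varsigma\in[1,2]$, then $x$ is settled from time $\varsigma$ with conditional probability at least $1-Ce^{-L}$.
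\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:band} on $[1,\infty)$ with $u=\vartheta\theta/4$ and
\[
\theta(s)=\min\Big\{\theta_0s^{1/4}\exp\Big(c_1\int_2^{s\vee2}r\Big),\ (1-\vartheta)\frac{s^2}4\Big\}\;,
\]
where $c_1=c_1(\vartheta)$ is small. Wherever the second expression is the smaller one, we have $c_1sr(s)\ge\ln(1/8\theta_0)\ge2$. Hence $\dot\theta\le\theta/4s+c_1r\theta$ almost everywhere.

Inside the band, \eqref{eq:sign} gives $y^2/2\ge\theta/4s$. We claim that also $\caD\ge8c_1r\theta$. If $k\ge2u$, this follows from \eqref{eq:basic}. Otherwise $G(y)\ge-(1-\vartheta/2)s^2/4$. Since $|y|\le C\sqrt s$ and $h$ is small,
\[
(y^2-s)^2=4G(y)+4hy+s^2\ge\vartheta s^2/4\;.
\]
Thus $(G'(y)+h)^2=y^2(y^2-s)^2\ge\vartheta s\theta/8$, and the claim follows from \eqref{eq:basic} because $h^2\le\theta/CL$. As $Ar\le c_1r\theta$, the hypothesis of Lemma \ref{lem:band} holds.

We have $u/2A\ge3Ls^{1/4}$ and $r\le Cse^L$. So $\Lambda<-\theta$ at all times after $\varsigma$, except with probability $Ce^{-L}$. By \eqref{eq:sign}, $x$ then has no further zero. Since $r\ge r_0\ge e^{-L}/2$ and $\theta_0\ge e^{-4L}$, we have $\theta=(1-\vartheta)s^2/4$ for $s\ge C(1+L/r_0)$. At such times $(y^2-s)^2/4+k/2\le\vartheta s^2/2$, and \eqref{eq:basic} completes the proof.
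\end{proof}

\begin{proposition}\label{prop:settle}
Assume \eqref{eq:H}. Each of the following holds outside an event of probability $Ce^{-L}$.
\begin{enumerate}
\item If $\nu\ge e^{-L}$, then $x$ is settled from time $2$.
\item Let $\delta\ge e^{-L}$ satisfy $C_1A\lambda^2\le\delta^2\le1/9$. If $|x_s|\ge\delta$ for some $s\in[-1,2]$, then $x$ is settled from time $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step One: an energy balance.} Outside an event of probability $Ce^{-L}$, the following four statements hold.
\begin{enumerate}
\item[(i)] At time $-1$, both $y^2+k$ and $\Lambda$ are at most $CAL$, by Lemma \ref{lem:mom}.
\item[(ii)] $\Lambda<1$ on $[-1,2]$. Here we use Lemma \ref{lem:band} with $\theta=-1$ and $u=1/2$. In this band, either $k\ge1/2$, or $G(y)\ge1/4$ and hence $|G'(y)|\ge c$. In both cases $\caD\ge cr\ge4Ar$.
\item[(iii)] $N_s-N_{-1}-\frac14\int_{-1}^s\caD\le2AL$ on $[-1,2]$, by the exponential martingale inequality.
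\item[(iv)] The increments of $\int\alpha\nu\,\dd B$ over subintervals of $[-1,2]$ of length at most $1/\lambda$ are bounded by $C\sqrt{AL}$. This follows from $\alpha^2\nu^2\le2\lambda A$ and a union bound over $C\lambda$ intervals.
\end{enumerate}
By Lemma \ref{lem:energy} and (i)--(iii),
\begin{equation}\label{eq:balance}
\Lambda_s\le CA(L+r_0)-\int_{-1}^s\big(y^2/2+\caD/4\big)\;,\qquad s\le2\;.
\end{equation}

\emph{Step Two: excursions take time.} Suppose that $C_1AL\le\delta^2\le1/9$ and that $\Lambda\le9\delta^2$ on $[-1,2]$. We claim that, for $s\le2$,
\begin{equation}\label{eq:res}
|x_s|\ge\delta\quad\Longrightarrow\quad|y|\ge\delta/4\ \text{ on }[s-c/\lambda,s]\subset[-1,2]\;.
\end{equation}
We have $k=2(\Lambda-G(y))\le20(\delta^2+y^2)$. Taking $K>100$, we see from \eqref{eq:basic} that $|y|\le\delta/2$ implies $|x|<\delta$. In this region the drift in \eqref{eq:y} is at most $C\lambda\delta$ in size, since $\kappa|v|\le C\lambda\sqrt k$ and $\alpha\le2\lambda$. By (iv), $|y|$ needs a time at least $c/\lambda$ to pass from $\delta/4$ to $\delta/2$. As $|y_{-1}|\le\delta/4$ by (i), the claim follows.

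\emph{Step Three: proof of (2).} By \eqref{eq:balance}, $\Lambda\le CA\lambda\le\delta^2$, so \eqref{eq:res} applies. Inserting it into \eqref{eq:balance} gives
\[
\Lambda\le CA\lambda-c\delta^2/\lambda\le-c\delta^2/2\lambda\qquad\text{on }[s,2]\;.
\]
Now use \eqref{eq:sign}, and Lemma \ref{lem:trap} with $\varsigma=2$.

\emph{Step Four: leaving the origin.} Assume $\nu\ge e^{-L}$. Let $I\subset[1,2]$ be an interval of length $\ell=12L/\lambda$. Decompose the increments of $B$ on $I$ into a Brownian bridge and a linear part of slope $\xi/\sqrt\ell$, with $\xi$ standard normal. Condition on the past and on the bridge.

Suppose that two values $\xi<\tilde\xi$ give solutions $x,\tilde x$ that both stay in $[-1/3,1/3]$ during $I$. Their difference $d=\tilde x-x$ has zero initial data and solves
\[
\mu d''+\gamma d'=(s-x^2-x\tilde x-\tilde x^2)\,d+f\;,\qquad f=\nu(\tilde\xi-\xi)/\sqrt\ell\;.
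\]
The coefficient of $d$ is at least $1/2$, and the Green function of $\mu\partial_s^2+\gamma\partial_s$ is nonnegative. Hence $d$ dominates the solution with coefficient $1/2$. At the end of $I$, that solution is at least $f(e^{\lambda_+\ell}-2)$, where $\lambda_+\ge\lambda/3$ is the positive root of $\mu z^2+\gamma z=1/2$. Since $d\le2/3$, we get $\tilde\xi-\xi\le e^{-3L}$. Thus $x$ stays in $[-1/3,1/3]$ during $I$ with probability at most $e^{-3L}$.

\emph{Step Five: proof of (1).} Place $\lfloor1/\ell\rfloor\le e^L$ consecutive intervals of length $\ell$ in $[1,2]$. By Step Four we may assume that $|x|$ exceeds $1/3$ in each of them. Applying \eqref{eq:res} with $\delta=1/3$ to every second interval, we obtain $\int_1^2y^2\ge c/L$.

Suppose that $\Lambda\ge-1/8$ on $[1,2]$. At each such time, either $k\ge1/16$, or $G(y)\ge-5/32$ and therefore $(y^2-s)^2\ge1/4$. In both cases \eqref{eq:basic} gives $\caD\ge r_0(cy^2-h^2)$. By \eqref{eq:balance} and \eqref{eq:H},
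\[
\Lambda_2\le CA(L+r_0)-c(1+r_0)/L\le-c/2L\;.
\]
So in any case $\Lambda\le-c/2L$ at some time in $[1,2]$, and Lemma \ref{lem:trap} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}\label{sec:proof}

For (1), fix all parameters and let $\tau\to\infty$ with $L=3\ln\tau$. Then \eqref{eq:H} and $\nu\ge e^{-L}$ hold for large $\tau$. By Proposition \ref{prop:settle}(1), almost surely $q_t$ eventually has a fixed sign and satisfies $||q_t|/\sqrt t-1|\le3\sqrt\vartheta$. Now let $\vartheta\to0$.

For (2) and (3) we take $\vartheta=1/36$, and we may assume that $\ve$ is small. Put
\[
\omega=\ve/\tau_0\le\sqrt\ve\;,\qquad L=3\ln(1/\omega)\asymp L_*\;,
\]
\[
\tau_1=C_2\big(\sqrt{\ve L}+(m\ve L^2)^{1/3}+\si L\big)\le CL(\tau_0+\si)\;.
\]
In the unit $\tau_1$ we have
\[
\lambda\ge C_2L/2\;,\qquad A\le(C_2L)^{-2}+\omega\;,\qquad\gamma\ge c\,\omega^2/L^2\;.
\]
So \eqref{eq:H} holds if $C_2$ is large. Moreover,
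\[
\tau_1(1+L/r_0)=\tau_1+L\ve/\tau_1+mL\le C\big(\sqrt{\ve L}+(m+\si)L\big)\;.
\]
Hence the event in (3) occurs whenever $x$ is settled in this unit. We distinguish two cases.

\subsubsection{Slow pulling: $\si^2\ge\omega^{3/4}\tau_0^2$} In the unit $\tau_1$ we have $\nu^2=\gamma\si^2/\tau_1^2\ge\omega^6=e^{-2L}$. By Proposition \ref{prop:settle}(1), $x$ is settled from time $2$ with probability at least $1-C\omega^3$. This proves (3), and shows that $\chi$ is then the sign of $x_2$. Also,
\[
\frac{\ve^{3/2}}{\si^2}\le\frac{\ve\tau_1}{\si^2}=\frac{h^2}{\nu^2}\le CL\omega\Big(\frac{\tau_0^2}{\si^2}+\frac{\tau_0}{\si}\Big)\le CL\omega^{1/4}\;.
\]
By Lemma \ref{lem:gir}, both terms in (2) are within $C\sqrt L\,\omega^{1/8}\le C\ve^{1/20}$ of $1/2$.

\subsubsection{Fast and critical pulling: $\si^2<\omega^{3/4}\tau_0^2$} We now use the unit $\tau_0$, in which $h^2=\omega\gamma$ and $\omega^2\le\gamma\le1$. Put
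\[
\eta=\nu\gamma^{-1/4}\;,\qquad\rho=h+\eta\;,\qquad\delta=(\rho\,\omega^{1/8})^{1/3}\;,\qquad S=\tau_1/\tau_0\le CL\;.
\]
Since $\nu^2/\gamma=\eta^2\gamma^{-1/2}\le\omega^{3/4}$, we have
\begin{equation}\label{eq:sizes}
A^{3/2}\le C\rho\,\omega^{1/4}\;,\qquad A\le C\omega^{1/12}\delta^2\;,\qquad\omega^{13/8}\le\delta^3\le2\omega^{1/2}\;.
\end{equation}
Let $\varsigma$ be the first time in $[-1,S]$ at which $|x|\ge\delta$, and let $\varsigma=S$ if there is none. By Lemma \ref{lem:mom} and Markov's inequality, outside an event of probability $C\omega^{1/8}$,
\[
\int_{s_0}^{-1}|x|^3\le\delta^3\;,\qquad|x_{-1}|+\mu|v_{-1}|+\nu\sup_{[-1,S]}|B-B_{-1}|\le CL\sqrt A\ll\delta\;.
\]
The Green function $(1-e^{-\gamma s/\mu})/\gamma$ of $\mu\partial_s^2+\gamma\partial_s$ is increasing and at most $1+s$. Gronwall's lemma therefore gives $|x|\le CL\sqrt A$ on $[-1,1]$, so that $\varsigma\ge1$.

By Lemma \ref{lem:phi}, $-\phi'\ge\phi/2$ on $[1,\infty)$. Given the past at time $\varsigma$, the variable $Z'=\int_\varsigma^\infty\phi\,(h\,\dd s+\nu\,\dd B)$ is thus Gaussian, with mean and standard deviation at most $2\sqrt A\,\phi(\varsigma)$. We may therefore also assume that $|Z'|\le\delta\phi(\varsigma)/4$. By \eqref{eq:M},
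\begin{equation}\label{eq:close}
|Z-M_\varsigma-Z'|\le\int_{s_0}^\varsigma|\phi||x|^3\le C\delta^3\;.
\end{equation}

Suppose first that $|x|<\delta$ on all of $[-1,S]$. Then $|w_S|\le CS^2\delta$ and $\mu|\phi'(S)|\le\int_S^\infty s\phi\le CS\phi(S)$. By Lemma \ref{lem:phi},
\[
\phi(S)\le\exp\Big(-\frac{S^2}{2(\gamma+\sqrt{\mu S})}\Big)\le\omega^3\;,
\]
since $S^2/(\gamma+\sqrt{\mu S})$ is the value of $\lambda$ in the unit $\tau_1$. Hence \eqref{eq:close} gives $|Z|\le C\delta^3$.

Otherwise $|x_\varsigma|=\delta$, and $\mu v_\varsigma x_\varsigma\ge0$ because $\varsigma$ is a first hitting time. Then $M_\varsigma=\mu\phi v+(\gamma\phi-\mu\phi')x$ has the sign of $x_\varsigma$ and modulus at least $\delta\phi(\varsigma)/2$. So $M_\varsigma+Z'$ has the sign of $x_\varsigma$. By \eqref{eq:close}, the same is true of $Z$, unless $|Z|\le C\delta^3$.

The limiting law of $Z$ has mean $h$ and standard deviation $c\eta$. Its density on $[-\rho/4,\rho/4]$ is therefore at most $C/\rho$, and it gives mass at most $C\omega^{1/8}$ to $\{|Z|\le C\delta^3\}$. Outside an event of limiting probability $C\omega^{1/8}$, we conclude that $|x|$ reaches $\delta$ by time $S$, and does so on the side given by the sign of $Z$.

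Finally we pass to the unit $\tau_1$. The level $\delta^2$ becomes $\delta^2/S$, while $A\lambda^2$ in that unit is at most $S^2$ times the present $A$. By \eqref{eq:sizes}, Proposition \ref{prop:settle}(2) applies, and $x$ is settled from the time of this visit. This proves (3) and shows that $\chi$ is the sign of $Z$, up to an event of limiting probability $C\omega^{1/8}$. Now (2) follows from \eqref{eq:Z}. \qed

\section{Longer chains}\label{sec:long}

This section is independent of the previous two, and its notation is new. Constants may depend on $N$ and $U$. After a linear time change, which multiplies $\ve$ and $\si$ by constants, we may assume that $U'''(c_0)=-2$. Put $u_j=\ell_j-c_0$ and
\[
f(u)=U'(c_0)-U'(c_0+u)=u^2+O(u^3)\;.
\]
The function $f$ is nonnegative, and it increases on $[0,b-c_0]$. Also, $f(u)\ge f(u')$ if $u\le u'$ and $u'\in[a-c_0,0]$. With $f$ acting on each component, \eqref{eq:chain} becomes, in law,
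\[
\dd u=(\sM f(u)+\ve e_N)\,\dd s+\si\sM^{1/2}\,\dd B\;.
\]
The mean of the $u_j$ is $-w$, where $w=c_0-a-\ve s/N$. The vector $\xi=u+w\one$ lies in $E=\one^\perp$, on which $\sM$ is invertible. The chain has broken by time $N(b-a)/\ve$.

Our first lemma says that nothing happens too early. The second gives a condition under which a bond cannot recover.

\begin{lemma}\label{lem:early}
Let $w_1\le c_0-a$ satisfy $w_1^2\ge C\ve$ and $w_1^3\ge C\si^2$, with $C$ large. Then $|\xi|<w/2$ at all times with $w\ge w_1$, except with probability $C(w_1^2/\ve)\exp(-cw_1^3/\si^2)$.
\end{lemma}

\begin{proof}
Let $Y=\langle\xi,\sM^{-1}\xi\rangle/w^2$. If $y_0>0$ is a small constant, then $Y\le y_0$ implies $|\xi|<w/2$ and
\[
\langle\xi,f(u)\rangle=\langle\xi,f(u)-f(-w)\one\rangle\le-cw|\xi|^2\;.
\]
In this region $Y$ has drift at most $-cwY+C\ve/w+C\si^2/w^2$, and its quadratic variation grows at rate at most $C\si^2Y/w^2$. For small $c'$, consider $\exp(c'(Y-y_0)w^3/\si^2)$, stopped when it reaches $1$. Its drift is nonpositive when $Y\ge y_0/2$, and at most $Cw\exp(-cw^3/\si^2)$ otherwise. Integrate, using $\dd s=-N\,\dd w/\ve$, and apply optional stopping.
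\end{proof}

\begin{lemma}\label{lem:commit}
For every $\vartheta\in(0,1)$ there is a constant $C$ with the following property. Let $\varrho\le1/C$, and assume that $i=N$ or $\ve\le\varrho^2/C$. Suppose that at a stopping time before the break,
\[
u_j\le-\varrho\quad\text{for all }j\ne i\;,\qquad Nw\le(N-2-\vartheta)\varrho\;.
\]
Then bond $i$ breaks first, except with conditional probability
\[
Ce^{-\varrho^3/C\si^2}+C\ve^{-1}e^{-1/C\si^2}\;.
\]
\end{lemma}

\begin{proof}
Put $\eta=\vartheta/4N$ and $\beta_j=1+\eta4^{-|i-j|}$. As $\beta_j^2$ is a strictly convex, decreasing function of $|i-j|$, there is $c_1>0$ with $(\sM\beta^2)_j\le-c_1$ for $j\neq i$. Let $\theta$ and $r_*$ be small constants, and let $\varrho/(1+\eta)\le r\le r_*$. Then $Nw\le(N-2-\vartheta/2)r$ from the given time on.

Suppose that $u_j\le-r\beta_j$ for all $j\ne i$ at some time $s_0$. Suppose also that $Z_s=\si\sM^{1/2}(B_s-B_{s_0})$ satisfies $|Z|\le\theta r$ on $[s_0,s_0+1/r]$. We claim that on this interval, until the break,
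\begin{equation}\label{eq:barrier}
u_j-Z_j<-r\beta_j\big(1-\theta+4\theta r(s-s_0)\big)\;,\qquad j\ne i\;.
\end{equation}
Consider the first time at which equality holds, for some $j$. Then $u_j=-r\beta_j+O(\theta r)$, and $u_k\le-(1-2\theta)r\beta_k$ for all $k\ne i$. Consequently
\[
u_i=-Nw-\sum_{k\ne i}u_k\ge\big(1+\vartheta/2-2N\theta\big)r\ge\beta_ir\;.
\]
By the monotonicity properties of $f$, we have $f(u_k)\ge r^2(\beta_k^2-C\theta-Cr)$ for every $k$, while $f(u_j)\le r^2(\beta_j^2+C\theta+Cr)$. Therefore
\[
\frac{\dd}{\dd s}(u_j-Z_j)\le r^2(-c_1+C\theta+Cr)+\ve1_{\{j=N\}}<-8\theta r^2\;.
\]
The right-hand side of \eqref{eq:barrier} has derivative at least $-8\theta r^2$, so this is a contradiction.

At the end of the interval, \eqref{eq:barrier} gives $u_j\le-(1+2\theta)r\beta_j$. We can thus iterate, starting from $r=\varrho/(1+\eta)$ and replacing $r$ by $\min\{(1+2\theta)r,r_*\}$ at each step. The bound on $Z$ fails in a given step with probability at most $C\exp(-cr^3/\si^2)$, and there are at most $C/\ve$ steps with $r=r_*$. If it never fails, then $u_j<0$ for $j\ne i$ until the break.
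\end{proof}

In all three regimes of Theorem \ref{thm:long}, $\ve^{-1}e^{-1/C\si^2}\to0$.

\subsection{Fast and critical pulling}

Let $\ve\gg\si^{4/3}$, and apply Lemma \ref{lem:early} with $w_1=C\sqrt\ve$. With probability tending to $1$, all $u_j$ are at most $-w_1/2$ when $w=w_1$. The time from then until $w=0$ is $C/\sqrt\ve$, and the noise $Z$ accumulated during it is $o(\sqrt\ve)$ in probability. For $j<N$, the drift of $u_j$ is at most $2f(u_j)$, since $f\ge0$. Hence $u_j-Z_j$ stays below the solution of $\dot y=3y^2$ started from $-w_1/3$. It follows that $u_j\le-c\sqrt\ve$ for all $j<N$ until $w=0$ or the break. Lemma \ref{lem:commit} with $i=N$ now proves (1).

Let $\ve\asymp\si^{4/3}$. For a large constant $K$, Lemma \ref{lem:early} shows that $|\xi|\le w/2$ at the time when $w=K\sqrt\ve$, with probability at least $1/2$. In the variables $\xi/\sqrt\ve$ and $\sqrt\ve s$, the drift is uniformly bounded on bounded sets, and the noise is of order one and nondegenerate on $E$. Fix $i$ and a large $K'$. By Girsanov's theorem, with probability bounded below, the rescaled process stays bounded until $w=0$, and at that time $u_j\le-K'\sqrt\ve$ for all $j\ne i$. Lemma \ref{lem:commit} with $\varrho=K'\sqrt\ve$ proves (2).

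\subsection{Slow pulling}

The strategy is as follows:
\begin{enumerate}
\item Rescale to a gradient diffusion at low temperature in a slowly varying potential.
\item Find the saddles, and show that an exit near the $i$-th one breaks bond $i$.
\item Bound the Dirichlet form of the density of the process.
\item Use this bound to compute the flux through each saddle.
\item Integrate the fluxes over time.
\end{enumerate}

\subsubsection{Step One:} Put $X=\xi/w$, $\dd t=w\,\dd s$, $T=\si^2/2w^3$ and $\hat\ve=\ve/w^2$. On $E$,
\[
\dd X=-\sM\nabla V_t(X)\,\dd t+\sqrt{2T}\,\sM^{1/2}\,\dd B\;,
\]
where
\[
V_t(X)=w^{-3}\sum_j\big(U(c_0-w+wX_j)-U(c_0-w)\big)-\hat\ve\Big\langle\sM^{-1}\Big(e_N-\frac{\one}N+\frac X{2N}\Big),X\Big\rangle\;.
\]
In $C^3$ on bounded sets, $\partial_tV_t=O(\hat\ve)$ and $V_t=V+O(w+\hat\ve)$, with
\[
V(X)=|X|^2-\frac13\sum_jX_j^3\;.
\]
Also $\partial_t\ln T=O(\hat\ve)$. Define
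\[
r_0=\frac{2\sqrt{N(N-1)}}{N-2}\;,\qquad\Delta=\frac{r_0^2}3\;,\qquad L=\ln\frac{\si^{4/3}}\ve\;,\qquad w_*^3=\frac{\si^2L}{2\Delta}\;.
\]
By assumption, $L\to\infty$ and $w_*\to0$. Let $w_1=C_1w_*$, with $C_1$ so large that the probability in Lemma \ref{lem:early} tends to $0$. We work in the window $w_*/2\le w\le2w_1$. There
\[
\Delta/T=L(w/w_*)^3\asymp L\;,\qquad\hat\ve\asymp L^{-2/3}e^{-L}\;,
\]
and the window lasts for a time of order $1/\hat\ve$. All $o(1)$ terms below are uniform in this window.

\subsubsection{Step Two:} At a critical point of $\sum X_j^3$ on the unit sphere of $E$, the coordinates take two values. If $k$ of them are positive, the critical value is $(N-2k)/\sqrt{Nk(N-k)}$. Hence $\sum X_j^3\le2|X|^3/r_0$ on $E$, with equality only on the rays through
\[
z^i=\frac2{N-2}(Ne_i-\one)\;,\qquad|z^i|=r_0\;.
\]
So $V$ increases along rays inside the ball of radius $r_0$. On its boundary $V\ge\Delta$, with equality only at the points $z^i$, which are critical points of $V$.

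The Hessian at $z^i$ is the restriction to $E$ of the form $H=\frac{2N}{N-2}(I-2e_ie_i^{\top})$. It is negative in the direction $z^i$ and positive on $(z^i)^\perp$, and its determinant does not depend on $i$. The equation $-\sM(I-2e_ie_i^\top)v=\lambda v$ with $\lambda>0$ is equivalent to
\[
v=2v_i\big(e_i-\lambda(\lambda+\sM)^{-1}e_i\big)\;.
\]
Its $i$-th component is \eqref{eq:lambda}. Thus the unstable eigenvalue of $-\sM H$ is $\frac{2N}{N-2}\lambda_i$. The entries of $(\lambda+\sM)^{-1}$ are positive, so the unstable eigenvector can be chosen with $v_i>0$ and $v_j<0$ for all $j\ne i$.

Let $z$ be the critical point of $V_t$ near $z^i$. Write $X=z+\sM^{1/2}O(y,\zeta)$, with $O$ orthogonal and chosen such that
\[
V_t(X)=V_t(z)-\tfrac12\hat\lambda y^2+\tfrac12Q(\zeta)+O(|X-z|^3)\;.
\]
Here $Q$ is positive definite, $\hat\lambda=\frac{2N}{N-2}\lambda_i+o(1)$, and the direction of the $y$-axis tends to that of $v$. The Hessian is positive on both $\{y=0\}$ and $z^\perp$, and $\langle v,z^i\rangle>0$. Hence there is $c_2>0$ such that, in a fixed neighbourhood of $z^i$,
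\begin{equation}\label{eq:cone}
V_t(X)\le V_t(z)+c_2|X-z|^2\ \Longrightarrow\
\begin{cases}
y\text{ and }|X|-|z|\text{ have the same sign,}\\
|y|\asymp\big||X|-|z|\big|\asymp|X-z|\;.
\end{cases}
\end{equation}
The same holds for $V$ itself.

For a small constant $\delta$, let $\Omega=\{X\in E:|X|<r_0+\delta\}$. The set $\partial\Omega\cap\{V\le\Delta+c_2\delta^2\}$ consists of pieces $\Gamma_1,\dots,\Gamma_N$ close to $z^1,\dots,z^N$. By \eqref{eq:cone}, $y\asymp|X-z^i|\asymp\delta$ on $\Gamma_i$.

We claim that \emph{if $X$ hits $\Gamma_i$ during the window, then bond $i$ breaks first with conditional probability $1-o(1)$.} The set $(\Gamma_i-z^i)/\delta$ lies in a compact subset of $\{y>0\}$ that does not depend on $\delta$. In a fixed time, the linearised flow of $-\sM\nabla V$ carries this compact set into $\{Y:Y_j\le-3\text{ for all }j\ne i\}$. For small $\delta$, the nonlinear flow therefore carries $\Gamma_i$ into $\{X_j\le z^i_j-2\delta,\ j\ne i\}$. As $T\to0$ and $V_t\to V$, the diffusion follows this flow to within $\delta$, with probability $1-o(1)$. At that point
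\[
u_j\le-\varrho:=-w\Big(\frac N{N-2}+\delta\Big)\;,\qquad j\ne i\;.
\]
Since $\varrho^3/\si^2\to\infty$ and $\ve/\varrho^2\to0$, Lemma \ref{lem:commit} proves the claim.

\subsubsection{Step Three:} Start $X$ at the beginning of the window and kill it at the time $\varsigma$ when it leaves $\Omega$. Let $t_1$ be the time at which $w=w_1$. By Lemma \ref{lem:early}, $\bbP\{\varsigma\le t_1\}\to0$. Let $\pi=\pi_t$ be the probability density on $\Omega$ proportional to $e^{-V_t/T}$, and write the density of the killed process as $\psi\pi$. Put
\[
\bar\psi=\int\psi\pi=\bbP\{\varsigma>t\}\;,\qquad\|\psi\|^2=\int\psi^2\pi\;,\qquad\caE(\psi,g)=T\int\langle\nabla\psi,\sM\nabla g\rangle\pi\;,
\]
and $\caE(\psi)=\caE(\psi,\psi)$. The Fokker--Planck equation reads $\partial_t(\psi\pi)=T\,\mathrm{div}(\pi\sM\nabla\psi)$, with $\psi=0$ on $\partial\Omega$.

If $X\in\Omega$ and $|X'|\le\delta$, then $V_t\le V_t(X)+C\delta$ on the segment from $X'$ to $X$. Bound $|\psi(X)-\psi(X')|^2$ by the integral of $C|\nabla\psi|^2$ along this segment, and integrate against $\pi(X)\,\dd X\,\dd X'$. On each half of the segment, change variables in the nearer endpoint. This gives the Poincar\'e inequality
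\begin{equation}\label{eq:poincare}
\|\psi-\bar\psi\|^2\le e^{C\delta/T}\caE(\psi)\le e^{L/4}\caE(\psi)
\end{equation}
for small $\delta$ and large $L$, with $C$ independent of $\delta$.

The function $\partial_t\ln\pi$ has mean zero under $\pi$ and is $O(L\hat\ve)$. Therefore
\begin{align*}
\frac{\dd}{\dd t}\|\psi\|^2&=-2\caE(\psi)-\int(\psi^2-\bar\psi^2)(\partial_t\ln\pi)\,\pi\\
&\le-2\caE(\psi)+CL\hat\ve\|\psi\|\,\|\psi-\bar\psi\|\le-\caE(\psi)+e^{-3L/2}\|\psi\|^2\;.
\end{align*}
One time unit after the start we have $\|\psi\|\le e^{CL}$. This follows from Girsanov's theorem and the Cauchy--Schwarz inequality, since the drift is bounded on $\Omega$ and $\pi\ge e^{-CL}$. By \eqref{eq:poincare}, $\caE(\psi)\ge e^{-L/4}(\|\psi\|^2-1)$. So $\|\psi\|^2$ drops below $2$ within a time $CLe^{L/4}\ll1/\hat\ve$, and stays there. From $t_1$ to the end of the window we thus have
\begin{equation}\label{eq:apriori}
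\|\psi\|^2\le2\;,\qquad\int\caE(\psi)\,\dd t\le3\;.
\end{equation}

\subsubsection{Step Four:} Let $\chi_i$ be a smooth cutoff, independent of time, that equals $1$ within distance $C_2\delta$ of $z^i$ and vanishes beyond $2C_2\delta$, where $C_2$ is large. In the coordinates of Step Two, define
\[
g_i=\chi_i\,\Phi\Big(y\sqrt{\hat\lambda/T}\Big)\;,\qquad R_i=T\sqrt{\frac{\hat\lambda}{2\pi T}}\,J\,\pi(z)\int e^{-Q(\zeta)/2T}\,\dd\zeta\;,
\]
where $J$ is the determinant of $\sM^{1/2}$ on $E$. Then $g_i=1-o(1)$ on $\Gamma_i$, and $g_i=0$ on the other $\Gamma_j$.

The first part of $V_t$ is symmetric under permutations of the coordinates, so the heights of the $N$ saddles differ by $O(\hat\ve)=o(T)$. Furthermore, $\hat\lambda\det Q$ is $J^2$ times the modulus of the determinant of the Hessian, so it is independent of $i$ up to a factor $1+o(1)$. With $R=\sum_iR_i$, it follows that
\begin{equation}\label{eq:rates}
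\frac{R_i}R=p_i+o(1)\;,\qquad p_i:=\frac{\lambda_i}{\sum_j\lambda_j}\;,\qquad R=e^{-(\Delta+o(1))/T}\;.
\end{equation}

\begin{lemma}\label{lem:flux}
We have $|\caE(\psi,g_i)+R_i\bar\psi|\le o(1)\big(R+\sqrt{R\,\caE(\psi)}\big)$.
\end{lemma}

\begin{proof}
Let $d=T^{2/5}$. For $d'\in[d,2d]$, consider the box $\{|y|\le d',\ |\zeta|\le c_3d\}$, where $c_3$ is small. On $\Omega$ we have
\[
|\nabla g_i|^2\pi\le CT^{-1}\pi(z)\exp(-c|X-z|^2/T)\;.
\]
For the derivative of $\Phi$, this follows from the expansion of $V_t$. For the derivative of $\chi_i$, it follows from the same expansion if $y\le0$. If $y>0$, then \eqref{eq:cone} gives $V_t\ge V_t(z)+c_2|X-z|^2$ on $\Omega\cap\operatorname{supp}\nabla\chi_i$, by the choice of $C_2$. So the exterior of the box contributes $o(R)$ to $\caE(g_i)$, and $o(1)\sqrt{R\,\caE(\psi)}$ to $\caE(\psi,g_i)$.

Inside the box the cubic terms of $V_t$ are $o(T)$. Hence
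\[
TJ\pi\,\partial_yg_i=(1+o(1))R_i\,n(\zeta)\;,
\]
where $n$ is the probability density proportional to $e^{-Q/2T}$. In particular $\caE(g_i)\le CR$. Integrating in $y$, and using the Cauchy--Schwarz inequality for the error, we find
\[
\caE(\psi,g_i)=R_i\int_{|\zeta|\le c_3d}\big(\psi(d',\zeta)-\psi(-d',\zeta)\big)n(\zeta)\,\dd\zeta+o(1)\sqrt{R\,\caE(\psi)}\;.
\]
Now average over $d'$. The main term becomes $R_i$ times a difference of weighted integrals of $\psi$ over the slabs $S_\pm=\{d\le\pm y\le2d,\ |\zeta|\le c_3d\}$. The weights have mass $1-o(1)$ and are bounded by $T^{-C}$. Since $R_i/\pi(z)$ is of the order of a power of $T$, it suffices to show that
\begin{equation}\label{eq:slabs}
\int_{S_+}\psi^2+\int_{S_-}(\psi-\bar\psi)^2\le\frac{C e^{-cT^{-1/5}}}{T\pi(z)}\,\caE(\psi)\;.
\end{equation}

Choose a small $y_0$, independent of $\delta$. On the tubes $\{d\le|y|\le2y_0,\ |\zeta|\le c_3d\}$ we have $V_t\le V_t(z)-\hat\lambda y^2/4$, and hence $\pi\ge\pi(z)e^{cT^{-1/5}}$ on their intersection with $\Omega$. By \eqref{eq:cone}, if $\delta$ is small, the tube with $y>0$ leaves $\Omega$ before $y=y_0$, and the other tube lies in $\Omega$. Integrating $\partial_y\psi$ along the first tube up to $\partial\Omega$ bounds the first term in \eqref{eq:slabs}. Integrating along the second reduces the other term to the integral of $(\psi-\bar\psi)^2$ over the translate of $S_-$ by $-y_0$. There $\pi\ge\pi(z)e^{cy_0^2/T}$, so \eqref{eq:poincare} bounds this integral by $e^{(C\delta-cy_0^2)/T}\caE(\psi)/\pi(z)$. This proves \eqref{eq:slabs} for small $\delta$.
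\end{proof}

\subsubsection{Step Five:} Fix $K>1$, and define $t_2$ by $\int_{t_1}^{t_2}R\,\dd t=K$. This time lies in the window, because $R\ge e^{-L/2}$ when $w\le3w_*/4$. For smooth $g$, It\^o's formula and an integration by parts give
\[
\bbE\big[g(\varsigma,X_\varsigma);\,t_1<\varsigma\le t_2\big]=\int_{t_1}^{t_2}\Big(\int\psi\pi\,\partial_tg-\caE(\psi,g)\Big)\dd t-\Big[\int\psi\pi g\Big]_{t_1}^{t_2}\;.
\]
We apply this to $g_1,\dots,g_N$, and to a fixed function $g_0\ge0$ that equals $1$ on $\partial\Omega\setminus\bigcup\Gamma_i$ and is supported in $\{V>\Delta+c_2\delta^2/2\}$. All these functions have supports of $\pi$-measure at most $e^{-cL}$, and time derivatives $O(L\hat\ve)$. By \eqref{eq:apriori}, only the term containing $\caE$ survives in the limit. Note also that $\int\sqrt{R\,\caE(\psi)}\,\dd t\le\sqrt{3K}$.

Since $\caE(g_0)=o(R)$, an exit outside $\bigcup\Gamma_i$ before time $t_2$ has probability $o(1)$. Lemma \ref{lem:flux} and \eqref{eq:rates} then give
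\[
\bbP\{\varsigma\le t_2,\ X_\varsigma\in\Gamma_i\}=p_i\int_{t_1}^{t_2}R\bar\psi\,\dd t+o(1)\;.
\]
Summing over $i$, and using that $\bar\psi$ decreases, we get
\[
1-\bar\psi(t_2)=\int_{t_1}^{t_2}R\bar\psi\,\dd t+o(1)\ge K\bar\psi(t_2)+o(1)\;.
\]
The integral is therefore at least $1-1/K-o(1)$. By the claim of Step Two, $\liminf P_i\ge p_i(1-1/K)$. As $K$ is arbitrary and $\sum P_i\le1=\sum p_i$, we conclude that $P_i\to p_i$. This completes the proof of Theorem \ref{thm:long}. \qed

\end{document}
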